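\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{sit}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\GA}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\wM}{\widehat{M}}
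\newcommand{\wm}{\widehat{m}}
\newcommand{\we}{\widehat{e}}
\newcommand{\wtau}{\widehat{\tau}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\rt}{Rt}

\title[Normalized $\GA$-actions via homogeneous slices]{Normalized additive group actions in complexity one via homogeneous slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Key words}: torus actions, polyhedral divisors, higher derivations, local slices.}

\begin{document}

\begin{abstract}
Let $X$ be a normal affine variety on which a split torus $\TT$ acts with complexity at most one. Langlois and Liendo classified the $\GA$-actions on $X$ normalized by $\TT$ when the base field is perfect. We give a short proof of their classification. A homogeneous local slice supplies both the coordinates in which the result is stated and the formula for the action. The combinatorial conditions then come from an estimate on orders of vanishing and from the leading coefficient of the exponential map.

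The argument works over any field, so it also covers the extension to imperfect fields due to Langlois. It shows in addition that the condition at infinity in the classification follows from the other conditions.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Throughout, $\KK$ is a field and $p$ is its characteristic exponent, so that $p=1$ in characteristic zero. Varieties are integral, separated and of finite type over $\KK$, with $\KK$ algebraically closed in their function field. Points are closed points. We fix a split torus $\TT$. By a $\TT$-variety we mean a normal variety $X$ on which $\TT$ acts effectively, and its complexity is $\dim X-\dim\TT$.

This paper gives a new proof of the classification, due to Langlois and Liendo \cite{LL}, of the $\GA$-actions normalized by $\TT$ on an affine $\TT$-variety $X=\spec A$ of complexity at most one. The toric case goes back to the roots of Demazure \cite{De}. Complex $\GM$-surfaces were treated by Flenner and Zaidenberg \cite{FZ}, and arbitrary dimension over an algebraically closed field of characteristic zero by Liendo \cite{Li}. Arzhantsev and Liendo \cite{AL} restated Liendo's conditions as inequalities on vertices of polyhedra. After the work \cite{LL} over perfect fields, Langlois \cite{La2} removed the perfectness assumption by descending \cite[Theorem~5.11]{LL} from an algebraic closure.

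In complexity one, the algebra $A$ is described by a polyhedral divisor $\DD$ on a curve $C$ \cite{AH,La1}. A normalized $\GA$-action is vertical if it fixes $\KK(C)$, and horizontal otherwise. The horizontal case is the substantial one. Its proof in \cite{LL}, which follows the plan of \cite{Li}, first identifies $C$ using L\"uroth's theorem and a base change. It then treats surfaces by cyclic coverings, deduces that a certain subalgebra of $A$ is toric, and writes the action on this subalgebra as a composition of toric actions twisted by Frobenius maps. Finally it decides, in three stages and through another covering, when the action extends to $A$.

Our proof uses none of these reductions. It has three steps, all carried out in the function field of $X$.

First, we invert the homogeneous invariants of a horizontal action. This gives a polynomial ring $R[y]$ over a Laurent polynomial ring $R$, and the action translates $y$. The monomials of $R[y]$ provide a coordinate on $C$, the normal form of $\DD$ and the formula for the action (Proposition~\ref{prop:normal}). Second, at each finite point of $C$ we determine the rate at which the action lowers orders of vanishing (Lemma~\ref{lem:order}). By the Leibniz rule it is enough to look at a uniformizer. Third, a convexity argument reduces all remaining constraints to the leading coefficient of the exponential map. This coefficient is a single monomial, and it accounts for the Demazure root in the statement (Proposition~\ref{prop:stable}).

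The outcome is Theorem~\ref{th:horizontal}. Over a perfect field it is \cite[Theorem~5.11]{LL}. Over an arbitrary field its conditions are equivalent to those of \cite[Theorem~2.10]{La2}. The third step also shows that the inequality at infinity, imposed separately in \cite{Li,AL,LL,La2}, is redundant; we do not know of an earlier mention of this. The same slice yields the vertical and toric classifications of \cite{LL} (Theorem~\ref{th:vertical} and Corollary~\ref{cor:toric}).

Several ingredients come from earlier work. Lemma~\ref{lem:slice} is the graded form of the classical local slice lemma, see \cite[1.5]{Mi} and \cite[Section~2]{CM}, and we reproduce its usual proof. Kishimoto, Prokhorov and Zaidenberg \cite{KPZ} used homogeneous slices to construct cylinders. The closest use to ours is \cite[Lemma~2.1]{La2}, where a slice shows that $X$ is geometrically integral and that an affine $C$ is a line. Our point is that the slice gives the whole normal form. The vertex inequalities, and the idea of writing a horizontal action as a toric one in a larger lattice, are taken from \cite{AL,LL,La2}. Apart from the description of $\TT$-varieties recalled in \ref{sit:AH}, the proofs rely only on textbook facts about polyhedra and divisors on curves.

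Section~\ref{sec1} fixes the notation for polyhedral divisors, and Section~\ref{sec2} constructs the slice. Section~\ref{sec3} deals with vertical actions and toric varieties, and Section~\ref{sec4} with horizontal actions. The last two sections are independent of each other.

\section{Generalities on polyhedral divisors}\label{sec1}

This section recalls how the algebra $A$ is encoded, and provides the elements on which we shall test whether an action preserves $A$.

\begin{sit}
Let $M$ be the character lattice of $\TT$ and $N$ its dual. Cones are rational and polyhedral. We fix a strongly convex cone $\sigma\subseteq N_\RR$ and put $\sigma^\vee_M=\sigma^\vee\cap M$. A \emph{ray} of a cone is a one-dimensional face, identified with its primitive lattice vector. A \emph{root} of $\sigma$ is a vector $e\in M$ that takes the value $-1$ on one ray of $\sigma$, called \emph{distinguished}, and is non-negative on the other rays. The set of roots is denoted by $\rt\sigma$.
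\end{sit}

\begin{sit}\label{sit:AH}
Let $C$ be a regular curve with function field $K_0$. A \emph{$\sigma$-polyhedral divisor} $\DD=\sum_{z\in C}\Delta_z\cdot z$ assigns to each point $z$ the sum $\Delta_z$ of $\sigma$ and a rational polytope, with $\Delta_z=\sigma$ for almost all $z$. We write $\Delta_z(0)$ for the set of vertices of $\Delta_z$, and
\[
h_z(m)=\min_{w\in\Delta_z(0)}\pair{m}{w},\qquad
\DD(m)=\sum_{z\in C}h_z(m)\cdot z,\qquad
\deg\DD=\sum_{z\in C}(\deg z)\,\Delta_z .
\]
We always assume that $\DD$ is \emph{proper}. This is no condition if $C$ is affine. If $C$ is projective, it means that $\deg\DD\subsetneq\sigma$, so that $0\notin\deg\DD$, and that $\DD(m)$ has a principal positive multiple whenever $m\in\sigma^\vee_M$ and $\deg\DD(m)=0$.

Let $A=A[C,\DD]$ be the graded subalgebra of $K_0[M]=\bigoplus_{m\in M}K_0\chi^m$ defined, for $f\in K_0^*$, by
\begin{equation}\label{eq:A}
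f\chi^m\in A\iff m\in\sigma^\vee\ \text{ and }\ \ord_zf+\pair{m}{w}\geq0\ \text{ for all }z\in C,\ w\in\Delta_z(0).
\end{equation}
Then $\spec A$ is a $\TT$-variety of complexity one whose field of invariant rational functions is $K_0$, and every affine $\TT$-variety of complexity one has this form. This is due to Altmann and Hausen \cite{AH} over algebraically closed fields of characteristic zero and to Langlois \cite[Theorem~4.3]{La1} over any field. In particular, the weights of $A$ generate the group $M$ and the cone $\sigma^\vee$, and each element of $K_0$ is a quotient of two homogeneous elements of $A$ of the same degree.

The algebra $\KK[\sigma^\vee_M]$ of an affine toric variety is also given by \eqref{eq:A} if we take $K_0=\KK$ and $C=\emptyset$. We allow this case in Sections~\ref{sec2} and~\ref{sec3}.
\end{sit}

\begin{sit}\label{sit:change}
For an open subset $C_0\subseteq C$, let $\Lambda(\DD|_{C_0})$ be the subdivision of $\sigma^\vee$ into the common domains of linearity of the $h_z$, $z\in C_0$. Its maximal cones are the full-dimensional sets of the form
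\[
\omega=\{m\in\sigma^\vee\mid h_z(m)=\pair{m}{v_z}\text{ for all }z\in C_0\},\qquad v_z\in\Delta_z(0).
\]
The dual of such a cone is generated by $\sigma$ and the vectors $w-v_z$, where $z\in C_0$ and $w\in\Delta_z(0)$.

We may replace the basis $\chi^m$ of $K_0[M]$ by $f_m\chi^m$, where $m\mapsto f_m$ is any homomorphism $M\to K_0^*$. By \eqref{eq:A}, this translates $\Delta_z$ by the element $m\mapsto\ord_zf_m$ of $N$. It affects neither properness nor the subdivisions $\Lambda(\DD|_{C_0})$.
\end{sit}

\begin{lemma}\label{lem:test}
Let $z\in C$.
\begin{enumerate}
\item[(i)] Every $m\in\sigma^\vee_M$ has a positive multiple $m'$ for which there is $f\chi^{m'}\in A$ with $\ord_zf=-h_z(m')$.
\item[(ii)] For every $w\in\Delta_z(0)$ there is $f\chi^m\in A$ such that $\ord_zf=-\pair{m}{w}$ and $m$ attains its minimum on $\Delta_z$ at $w$ only. In particular, $m$ is positive on $\sigma\setminus\{0\}$.
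\end{enumerate}
\end{lemma}

\begin{proof}
By properness, $C$ is affine, or $\DD(m)$ has positive degree, or $\DD(m)$ has a principal multiple. In each case some positive multiple of $\DD(m)$ is integral and globally generated, which gives (i). For (ii), apply (i) to a lattice vector that is minimal on $\Delta_z$ at the vertex $w$ only.
\end{proof}

We call an element as in (ii) a \emph{test element} for $(z,w)$.

\section{Generalities on homogeneous slices}\label{sec2}

Here we show that a normalized $\GA$-action becomes a translation once its homogeneous invariants are inverted.

\begin{definition}
A $\GA$-action on $\spec A$ amounts to a $\KK$-algebra homomorphism
\[
\phi\colon A\to A[x],\qquad \phi(g)=\sum_{j\geq0}\partial^{(j)}(g)\,x^j,
\]
such that $\partial^{(0)}$ is the identity and
\begin{equation}\label{eq:iter}
\partial^{(i)}\circ\partial^{(j)}=\binom{i+j}{i}\,\partial^{(i+j)}\quad\text{for all }i,j\geq0.
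\end{equation}
The sequence $\partial=\{\partial^{(j)}\}$ is a \emph{locally finite iterative higher derivation}, or LFIHD, with \emph{exponential map} $\phi$. Its kernel is $\ker\partial=\{g\in A\mid\phi(g)=g\}$. The action is \emph{normalized} by $\TT$ when $\partial$ is \emph{homogeneous} of some degree $e\in M$, meaning that each $\partial^{(j)}$ shifts degrees by $je$. In that case $\ker\partial$ is a graded subalgebra. A homogeneous LFIHD is \emph{vertical} if the extension of $\phi$ to the fields of fractions fixes $K_0$ pointwise, and \emph{horizontal} otherwise.
\end{definition}

In the rest of this section, $\partial$ is a non-trivial homogeneous LFIHD of degree $e$. Let $S$ be the set of nonzero homogeneous elements of $\ker\partial$, and let $R=S^{-1}\ker\partial\subseteq K_0[M]$. All nonzero homogeneous elements of $R$ are units. Hence $R_0$ is a subfield of $K_0$, the weights of $R$ form the subgroup $L\subseteq M$ generated by the weights of $\ker\partial$, and $\dim_{R_0}R_m=1$ for $m\in L$. The map $\phi$ extends $R$-linearly to $S^{-1}A$.

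\begin{lemma}\label{lem:slice}
There is a homogeneous element $y\in A$ such that $S^{-1}A=R[y]$ is a polynomial ring over $R$ and
\[
\phi(y)=y+c_1x^{q_1}+\dots+c_rx^{q_r},
\]
where $r\geq1$, the $c_i$ lie in $S$, and $q_1<\dots<q_r$ are powers of $p$.
\end{lemma}

\begin{proof}
Put $\delta(g)=\deg_x\phi(g)$. By \eqref{eq:iter} we have $\delta(\partial^{(j)}g)\leq\delta(g)-j$. Since $\delta(g)$ is the maximum of $\delta$ on the homogeneous components of $g$, the least positive value $q$ of $\delta$ is attained at a homogeneous element $y$. By minimality, $\partial^{(j)}y\in\ker\partial$ for all $j>0$. Then \eqref{eq:iter} gives $\binom{j}{i}\partial^{(j)}y=0$ for $0<i<j$, so $\partial^{(j)}y=0$ unless $j$ is a power of $p$. Thus $\phi(y)$ has the stated form, with $q_r=q$. As $q>0$, the element $y$ is transcendental over $R$.

We show that every $g\in A$ lies in $R[y]$ by induction on $\delta(g)$, the case $g\in\ker\partial$ being clear. Write $\delta(g)=aq+b$ with $0\leq b<q$. Since $q$ is a power of $p$, we have $\binom{aq+b}{b}=1$ in $\KK$. Hence $\partial^{(b)}\partial^{(aq)}g\neq0$, so $\delta(\partial^{(aq)}g)=b$, and $b=0$ by minimality. Now $\partial^{(aq)}g\in\ker\partial$, and the induction hypothesis applies to $c_r^ag-\partial^{(aq)}(g)\,y^a$.
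\end{proof}

Let $\mu$ be the degree of $y$. The weights of $A$ generate $M$, so $M=L+\ZZ\mu$.

\begin{lemma}\label{lem:dichotomy}
\begin{enumerate}
\item[(i)] If $\mu$ has infinite order in $M/L$, then $K_0=R_0$ and $\partial$ is vertical.
\item[(ii)] If $\mu$ has finite order $d$ in $M/L$, then $R_0=\KK$ and $\partial$ is horizontal. Moreover $K_0=\KK(t)$, where $t=y^d/u$ for any nonzero $u\in R_{d\mu}$, and $t$ is transcendental over $\KK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $K_0$ consists of quotients of homogeneous elements of equal degree. In case (i), each graded piece of $R[y]$ has dimension at most one over $R_0$, so $K_0=R_0$. In case (ii), each graded piece is free of rank one over the polynomial ring $R_0[t]$, so $K_0=R_0(t)$. Since $K_0$ has transcendence degree at most one, $R_0$ is algebraic over $\KK$ and hence equal to $\KK$. Finally, $\phi(t)=\phi(y)^d/u\neq t$.
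\end{proof}

\section{$\GA$-actions of vertical type and the toric case}\label{sec3}

We first treat case (i) of Lemma~\ref{lem:dichotomy}. The next statement is \cite[Theorem~4.4]{LL}.

\begin{theorem}\label{th:vertical}
The non-trivial vertical homogeneous LFIHDs on $A$ are exactly those given by
\begin{equation}\label{eq:vertical}
\phi(f\chi^m)=f\chi^m\,(1+\varphi\chi^ex)^{\pair{m}{\rho}},
\end{equation}
where $e\in\rt\sigma$ has distinguished ray $\rho$, and $\varphi\in K_0^*$ satisfies $\divi\varphi+\DD(e)\geq0$. The kernel is the sum of the graded pieces of $A$ with degree in $\rho^\perp$.
\end{theorem}

\begin{proof}
Given $e$ and $\varphi$, formula \eqref{eq:vertical} describes the translation $\chi^{-e}\mapsto\chi^{-e}+\varphi x$ of the polynomial ring $K_0[\rho^\perp\cap M][\chi^{-e}]$, which contains $A$. If $f\chi^m\in A$ and $0\leq j\leq\pair{m}{\rho}$, then $f\varphi^j\chi^{m+je}$ satisfies \eqref{eq:A}. So we obtain a vertical LFIHD on $A$ with the stated kernel.

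Conversely, let $\partial$ be non-trivial and vertical of degree $e$. By Lemma~\ref{lem:dichotomy} we have $M=L\oplus\ZZ\mu$. Let $\rho\in N$ vanish on $L$ and take the value $1$ at $\mu$. The degree $\mu+q_ie$ of $c_i$ lies in $L$, so $q_i\pair{e}{\rho}=-1$. Hence $r=q_1=1$ and $\pair{e}{\rho}=-1$. An element of degree $m$ in $R[y]$ belongs to $Ry^{\pair{m}{\rho}}$, so \eqref{eq:vertical} holds with $\varphi\chi^e=c_1/y$. The form $\rho$ is non-negative on the weights of $A$, and the weights of $\ker\partial$ span $\rho^\perp$. Thus $\rho$ is a ray of $\sigma$.

The leading coefficient in \eqref{eq:vertical} shows that
\[
f\chi^m\in A\quad\text{implies}\quad f\varphi^n\chi^{m+ne}\in A,\qquad\text{where }n=\pair{m}{\rho}.
\]
For a ray $\rho'\neq\rho$ of $\sigma$, take a weight $m$ in the relative interior of the facet of $\sigma^\vee$ dual to $\rho'$. Then $n>0$, and we get $\pair{e}{\rho'}\geq0$. For $z\in C$ and $w\in\Delta_z(0)$, take a test element. Again $n>0$, and we get $\ord_z\varphi+\pair{e}{w}\geq0$.
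\end{proof}

An LFIHD is \emph{rationally homogeneous} if there are $e\in M$ and a power $q$ of $p$ such that $\partial^{(j)}=0$ for $q\nmid j$ and each $\partial^{(jq)}$ shifts degrees by $je$. We recover \cite[Theorem~3.5 and Corollary~3.7]{LL}.

\begin{corollary}\label{cor:toric}
The non-trivial rationally homogeneous LFIHDs on $\KK[\sigma^\vee_M]$ are exactly those given by
\[
\phi(\chi^m)=\chi^m(1+\lambda\chi^ex^q)^{\pair{m}{\rho}},
\]
where $e\in\rt\sigma$ has distinguished ray $\rho$, $\lambda\in\KK^*$, and $q$ is a power of $p$. The homogeneous ones are those with $q=1$.
\end{corollary}

\begin{proof}
Here $K_0=\KK$, so every homogeneous LFIHD is vertical and Theorem~\ref{th:vertical} applies. Since $\binom{(i+j)q}{iq}=\binom{i+j}{i}$ in $\KK$, the rationally homogeneous LFIHDs are precisely those obtained from homogeneous ones by substituting $x^q$ for $x$.
\end{proof}

\section{$\GA$-actions of horizontal type}\label{sec4}

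From now on $A=A[C,\DD]$ has complexity one. We define a family of translations on a ring $B\supseteq A$, show that every horizontal action is a restriction of one of them, and determine which of them preserve $A$.

\begin{notation}\label{not:adapted}
Let $\omega\subseteq M_\RR$ be a cone. \emph{Coordinates adapted to $\omega$} consist of a function $t$ and a basis $\chi^m$ as in \ref{sit:change} such that:
\begin{itemize}
\item $C$ is either $\AF^1=\spec\KK[t]$ or $\PP^1=\AF^1\cup\{\infty\}$;
\item $\omega$ is a maximal cone of $\Lambda(\DD|_{\AF^1})$, and the corresponding vertices $v_z$ vanish for all $z\in\AF^1\setminus\{0\}$.
\end{itemize}
Given such coordinates, put $v=v_0$, $h(m)=\pair{m}{v}$ and $L=\{m\in M\mid h(m)\in\ZZ\}$. Let $d$ be the least positive integer with $dv\in N$, and let $W$ be the finite set of pairs $(z,w)$ with $z\in\AF^1$ and $w\in\Delta_z(0)\setminus\{v_z\}$.

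For $\wm=(m,l)$ in $\wM=M\times\ZZ$ we write $\chi^{\wm}=t^l\chi^m$. Let
\[
\rho=(dv,d),\qquad \Sigma=(\sigma\times\{0\})\cup(\Delta_\infty\times\{-1\}),
\]
where $\Delta_\infty=\emptyset$ if $C=\AF^1$. The vector $\rho\in N\times\ZZ$ is primitive. As in \cite{LL}, let $\wtau$ be the cone generated by $(v,1)$, $\omega^\vee\times\{0\}$ and $\Delta_\infty\times\{-1\}$. By \ref{sit:change},
\begin{equation}\label{eq:gens}
\wtau\ \text{ is generated by $\rho$, by $\Sigma$, and by the vectors $(w-v_z,0)$ with $(z,w)\in W$.}
\end{equation}
Finally, put
\[
B=\bigoplus_{\pair{\wm}{\rho}\geq0}\KK\chi^{\wm},\qquad
R=\bigoplus_{\pair{\wm}{\rho}=0}\KK\chi^{\wm}=\bigoplus_{m\in L}\KK\,t^{-h(m)}\chi^m .
\]
Then $B=R[y]$, where $y$ is any monomial $\chi^{\wm}$ with $\pair{\wm}{\rho}=1$. The word homogeneous still refers to the $M$-grading.
\end{notation}

\begin{sit}
For $g=f\chi^m$ with $f\in\KK(t)^*$, define the \emph{order} at $z\in\AF^1$ and the \emph{leading exponent} by
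\[
\nu_z(g)=\ord_zf+\pair{m}{v_z},\qquad \ell(g)=(m,\deg_tf)=(m,-\ord_\infty f),
\]
and set $\nu_z(0)=+\infty$. We have $g\in B$ if and only if all $\nu_z(g)$ are non-negative. So \eqref{eq:A} says that $A\subseteq B$, and that a nonzero $g\in B$ of degree $m$ lies in $A$ if and only if
\begin{align}
&\nu_z(g)+\pair{m}{w-v_z}\geq0\quad\text{for all }(z,w)\in W,\text{ and}\label{eq:finite}\\
&\ell(g)\text{ is non-negative on }\Sigma.\label{eq:infinite}
\end{align}
\end{sit}

\begin{lemma}\label{lem:cone}
The cone $\wtau$ is strongly convex, $\rho$ is one of its rays, and $\chi^{\wm}\in A$ for all $\wm\in\wtau^\vee\cap\wM$. Moreover, for $m\in L$ and $\wm=(m,-h(m))$,
\[
\chi^{\wm}\in A\iff m\in\omega\iff\wm\in\wtau^\vee .
\]
\end{lemma}

\begin{proof}
For $w\in\Delta_\infty$ we have $v+w\in\deg\DD\subseteq\sigma\setminus\{0\}$, and the form $(m,-h(m))$ takes the value $\pair{m}{v+w}$ at $(w,-1)$. Hence this form, which vanishes on $\rho$, lies in $\wtau^\vee$ for $m\in\omega$. If $m$ is interior to $\omega$, it is positive on all other nonzero generators in \eqref{eq:gens}. So $\RR_{\geq0}\rho$ is a face of $\wtau$, which proves the first two claims. The third follows from \eqref{eq:gens}, \eqref{eq:finite} and \eqref{eq:infinite}. It remains to see that $t^{-h(m)}\chi^m\in A$ implies $m\in\omega$. All orders of this monomial vanish, so \eqref{eq:finite} and \eqref{eq:infinite} show that $m$ is non-negative on the generators of $\omega^\vee$.
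\end{proof}

\begin{sit}\label{sit:model}
Let $e\in M$, let $\lambda_1,\dots,\lambda_r\in\KK^*$ with $r\geq1$, and let $q_1<\dots<q_r$ be powers of $p$ such that the vectors
\[
\we_i=\bigl(q_ie,\,-1/d-h(q_ie)\bigr)
\]
lie in $\wM$. In characteristic zero this forces $r=q_1=1$. Since $\pair{\we_i}{\rho}=-1$, the elements $c_i=\lambda_iy\chi^{\we_i}$ lie in $R$. The polynomial $\sum c_ix^{q_i}$ is additive, so the translation $y\mapsto y+\sum c_ix^{q_i}$ defines an LFIHD $\partial$ on $B=R[y]$. It is homogeneous of degree $e$, has kernel $R$, and does not fix $t$. On monomials it reads
\begin{equation}\label{eq:model}
\phi(\chi^{\wm})=\chi^{\wm}\,\theta^{\pair{\wm}{\rho}},\qquad\text{where }\ \theta=1+\sum_{i=1}^r\lambda_i\chi^{\we_i}x^{q_i}.
\end{equation}

Let $g\in B$ be nonzero and homogeneous of degree $m$. Its degree in $y$ is $n=\pair{\ell(g)}{\rho}$. Therefore $\phi(g)$ has degree $nq_r$ in $x$, with leading coefficient
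\begin{equation}\label{eq:top}
\partial^{(nq_r)}g\in\KK^*\chi^{\ell(g)+n\we_r}\subseteq R.
\end{equation}
Furthermore, $\partial^{(j)}g$ has degree $m+je$, and its degree in $y$ is at most $n-j/q_r$. If it is nonzero, this means that
\begin{equation}\label{eq:below}
\ell(\partial^{(j)}g)=\ell(g)+\frac{j}{q_r}\,\we_r+(0,-\beta)\quad\text{for some }\beta\geq0.
\end{equation}
\end{sit}

The next proposition shows that the slice itself produces adapted coordinates.

\begin{proposition}\label{prop:normal}
Every horizontal homogeneous LFIHD on $A$ is given by \eqref{eq:model}, in coordinates adapted to some cone $\omega$.
\end{proposition}

\begin{proof}
Take $R$, $L$, $y$, $c_i$, $q_i$ and $d$ from Section~\ref{sec2}; they will agree with the objects just introduced. By Lemma~\ref{lem:dichotomy} we have $R_0=\KK$. So $R$ is a Laurent polynomial ring in homogeneous elements whose degrees form a basis of $L$. Let $G$ be the group of Laurent monomials in these elements and $y$. The degree map $G\to M$ is surjective. Its kernel is generated by $t=y^d/u$, where $u$ is the monomial of $R$ of the same degree as $y^d$, and $K_0=\KK(t)$. Choose a homomorphic section $m\mapsto\chi^m$ of the degree map, and use it as the basis of $K_0[M]$.

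Now $G$ is identified with $\wM$. The exponent of $y$ is a primitive linear form $\rho$ on $\wM$ with value $d$ at $t$. Hence $\rho=(dv,d)$ for some $v\in N_\QQ$, and $d$ is the least positive integer with $dv\in N$. The rings $R[y]$ and $R$ are spanned by the monomials on which $\rho$ is non-negative and zero, respectively. Put $\AF^1=\spec\KK[t]$, $v_0=v$, and $v_z=0$ for $z\neq0$. As $A\subseteq R[y]$, every nonzero $f\chi^m\in A$ satisfies
\begin{equation}\label{eq:inB}
\ord_zf+\pair{m}{v_z}\geq0\quad\text{for all }z\in\AF^1,\quad\text{with equality if }f\chi^m\in\ker\partial .
\end{equation}

The regular curve $C$ has function field $\KK(t)$, so it is open in $\PP^1$. If it missed a point of $\AF^1$, the inverse of the irreducible polynomial of that point would lie in $A$, contrary to \eqref{eq:inB}. Thus $C=\AF^1$ or $C=\PP^1$.

Let $z\in\AF^1$. By \eqref{eq:inB} and Lemma~\ref{lem:test}(i), we have $h_z(m)\leq\pair{m}{v_z}$ on $\sigma^\vee_M$. By \eqref{eq:inB} and \eqref{eq:A}, the opposite inequality holds on the semigroup of weights of $\ker\partial$. This semigroup spans $M_\RR$, because $M/L$ is finite. So the equalities $h_z=\pair{\cdot}{v_z}$, $z\in\AF^1$, hold simultaneously on a full-dimensional cone, and hence on a maximal cone $\omega$ of $\Lambda(\DD|_{\AF^1})$. Our coordinates are adapted to $\omega$.

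Finally, $c_i/y$ is a scalar multiple of a monomial of degree $q_ie$ on which $\rho$ equals $-1$. That is, $\we_i\in\wM$ and $c_i=\lambda_iy\chi^{\we_i}$ for some $\lambda_i\in\KK^*$.
\end{proof}

We now fix adapted coordinates and an LFIHD $\partial$ on $B$ as in \ref{sit:model}, and ask whether it preserves $A$.

\begin{notation}\label{not:a}
Let $p^k$ be the largest power of $p$ dividing $d$. For $z\in\AF^1\setminus\{0\}$, write the monic irreducible polynomial of $z$ as $Q_z(t^{\varepsilon_z})$, where $Q_z$ is separable and $\varepsilon_z$ is a power of $p$. If $\KK$ is perfect, then $\varepsilon_z=1$. Put
\[
a_0=d,\qquad a_z=\varepsilon_zp^k\quad\text{for }z\in\AF^1\setminus\{0\}.
\]
\end{notation}

\begin{lemma}\label{lem:order}
For $z\in\AF^1$, $j\geq0$ and every nonzero homogeneous $g\in B$,
\[
\nu_z(\partial^{(j)}g)\geq\nu_z(g)-\frac{j}{a_zq_1}.
\]
For the integer $j=a_zq_1\nu_z(g)$, both sides are zero.
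\end{lemma}

\begin{proof}
Orders are non-negative on $B$, so the lemma holds when $\nu_z(g)=0$. If it holds for $g_1$ and $g_2$, then it holds for their product, by the Leibniz rule
\[
\partial^{(j)}(g_1g_2)=\sum_{j_1+j_2=j}\partial^{(j_1)}(g_1)\,\partial^{(j_2)}(g_2).
\]
Indeed, the inequality holds term by term. When $j=a_zq_1\nu_z(g_1g_2)$, the term with $j_i=a_zq_1\nu_z(g_i)$ has order zero. In every other term one of the $j_i$ is smaller than this, so the order is positive.

Let $\pi=y$ if $z=0$, and $\pi=Q_z(t^{\varepsilon_z})$ otherwise. Then $g$ is a power of $\pi$ times a homogeneous element of $B$ of order zero at $z$, so we may assume that $g=\pi$. It suffices to show that
\[
\phi(\pi)=\pi+c\,x^{a_zq_1\nu_z(\pi)}+(\text{higher powers of }x),\qquad\text{with }\nu_z(c)=0.
\]
For $z=0$ we have $\nu_0(y)=1/d$, and this holds with $c=c_1$. For $z\neq0$ we have $\nu_z(\pi)=1$ and $\phi(t)=t\theta^d$. Write $d\varepsilon_z=d'a_z$, where $d'=d/p^k$ is nonzero in $\KK$. Then $\phi(\pi)=Q_z(t^{\varepsilon_z}\theta^{d'a_z})$. Since $a_z$ is a power of $p$, this has the required form with
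\[
c=d'\,t^{\varepsilon_z}\,Q_z'(t^{\varepsilon_z})\,(\lambda_1\chi^{\we_1})^{a_z}.
\]
The polynomials $Q_z$ and $Q_z'$ are coprime, so $\nu_z(c)=0$.
\end{proof}

\begin{proposition}\label{prop:stable}
The LFIHD \eqref{eq:model} preserves $A$ if and only if
\begin{enumerate}
\item[(a)] $\we_1,\dots,\we_r\in\rt\wtau$, and
\item[(b)] $a_zq_1\pair{e}{w-v_z}\geq1$ for all $(z,w)\in W$.
\end{enumerate}
When this is the case, we also have
\begin{enumerate}
\item[(c)] $\pair{\we_i}{(w,-1)}\geq0$ for all $i$ and all $w\in\Delta_\infty(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $\partial$ preserves $A$. Let $g$, of degree $m$, be a test element for $(z,w)\in W$. Then $\nu_z(g)=\pair{m}{v_z-w}>0$. For $j=a_zq_1\nu_z(g)$, Lemma~\ref{lem:order} gives $\nu_z(\partial^{(j)}g)=0$. So \eqref{eq:finite}, applied to $\partial^{(j)}g$, becomes
\[
0\leq\pair{m+je}{w-v_z}=\nu_z(g)\,\bigl(a_zq_1\pair{e}{w-v_z}-1\bigr).
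\]
This proves (b).

Next, let $\gamma$ be either a ray of $\wtau$ other than $\rho$, or a vector $(w,-1)$ with $w\in\Delta_\infty(0)$. There is a homogeneous $g\in A$ with
\[
\pair{\ell(g)}{\gamma}=0\qquad\text{and}\qquad n=\pair{\ell(g)}{\rho}>0.
\]
In the first case, take a monomial whose exponent is in the relative interior of the facet of $\wtau^\vee$ dual to $\gamma$. In the second, take a test element $f\chi^m$ for $(\infty,w)$; then $n=d\pair{m}{v+w}$ is positive because $v+w\in\sigma\setminus\{0\}$. By \eqref{eq:top} and Lemma~\ref{lem:cone} we have $\ell(g)+n\we_r\in\wtau^\vee$, whence $\pair{\we_r}{\gamma}\geq0$. Each $\we_i$ is a convex combination of $\we_r$ and $(0,-1/d)$, and the last coordinate of $\gamma$ is non-positive by \eqref{eq:gens}. Hence $\pair{\we_i}{\gamma}\geq0$, which proves (a) and (c).

Conversely, assume (a) and (b). Let $g\in A$ be homogeneous of degree $m$, and suppose that $\partial^{(j)}g\neq0$. For $(z,w)\in W$, Lemma~\ref{lem:order} and (b) give
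\[
\nu_z(\partial^{(j)}g)+\pair{m+je}{w-v_z}\geq\nu_z(g)+\pair{m}{w-v_z}\geq0.
\]
Thus $\partial^{(j)}g$ satisfies \eqref{eq:finite}.

To obtain \eqref{eq:infinite}, put $n=\pair{\ell(g)}{\rho}$ and $\ell^*=\ell(g)+n\we_r$. We claim that $\ell^*\in\wtau^\vee$. This form vanishes on $\rho$. It is non-negative on the vectors $(w-v_z,0)$, because the element \eqref{eq:top} satisfies \eqref{eq:finite} and all its orders are zero. By \eqref{eq:gens}, each remaining ray of $\wtau$ is spanned by an element of $\Sigma$. On such a ray $\ell(g)$ is non-negative since $g\in A$, and $\we_r$ is non-negative by (a). This proves the claim.

Consequently $\ell(g)$ and $\ell^*$ are both non-negative on all of $\Sigma$. So is $\ell(g)+(j/q_r)\we_r$, which lies on the segment joining them, and so is $(0,-\beta)$ for $\beta\geq0$. By \eqref{eq:below}, the element $\partial^{(j)}g$ satisfies \eqref{eq:infinite}. Hence it belongs to $A$.
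\end{proof}

We can now state the classification in the form given in \cite[Theorem~5.11]{LL}, where $\KK$ is perfect and so all $\varepsilon_z$ equal $1$.

\begin{theorem}\label{th:horizontal}
Let $\KK$ be any field, let $\DD$ be a proper $\sigma$-polyhedral divisor on a regular curve $C$, and let $A=A[C,\DD]$. Fix a cone $\omega\subseteq M_\RR$ and a vector $e\in M$. Then $A$ has a horizontal homogeneous LFIHD of degree $e$ whose kernel has weight cone $\omega$ if and only if the following conditions can be met.
\begin{enumerate}
\item[(i)] $C\simeq\AF^1$ or $C\simeq\PP^1$.
\item[(ii)] The cone $\omega$ is maximal in $\Lambda(\DD|_{C_0})$, where $C_0=C$ in the first case and $C_0=C\setminus\{z_\infty\}$ for a rational point $z_\infty$ in the second. Moreover, there is a rational point $z_0\in C_0$ such that $h_z|_\omega$ is integral for all $z\in C_0\setminus\{z_0\}$.
\end{enumerate}
These two conditions allow us to choose coordinates adapted to $\omega$ with $z_0=0$ and $z_\infty=\infty$, and to use Notation~\ref{not:adapted} and~\ref{not:a}.
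\begin{enumerate}
\item[(iii)] There is a power $q_1=p^{s_1}$ such that $\bigl(q_1e,-1/d-h(q_1e)\bigr)\in\rt\wtau$.
\end{enumerate}
For all $m\in\sigma^\vee_M$ with $m'=m+q_1e\in\sigma^\vee_M$:
\begin{enumerate}
\item[(iv)] if $z\neq0,\infty$ and $h_z(m')\neq0$, then $\lfloor\varepsilon_zp^kh_z(m')\rfloor-\lfloor\varepsilon_zp^kh_z(m)\rfloor\geq1$;
\item[(v)] if $h_0(m')\neq h(m')$, then $\lfloor dh_0(m')\rfloor-\lfloor dh_0(m)\rfloor\geq1+dh(q_1e)$;
\item[(vi)] if $C=\PP^1$, then $\lfloor dh_\infty(m')\rfloor-\lfloor dh_\infty(m)\rfloor\geq-1-dh(q_1e)$.
\end{enumerate}
The LFIHDs in question are exactly those given by \eqref{eq:model} in such coordinates, where $\lambda_i\in\KK^*$, the powers $q_1<\dots<q_r$ of $p$ satisfy $\we_i\in\rt\wtau$, and $q_1$ satisfies \textup{(iv)--(vi)}. Their kernel is
\[
\ker\partial=\bigoplus_{m\in\omega\cap L}\KK\,\varphi_m\chi^m,
\]
where $\varphi_m=t^{-h(m)}$, so that $(\divi\varphi_m+\DD(m))|_{C_0}=0$. Finally, \textup{(vi)} follows from \textup{(i)--(v)}.
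\end{theorem}

\begin{proof}
If adapted coordinates exist, then (i) and (ii) hold. Conversely, assume (i) and (ii), and choose $t$ with $C_0=\spec\KK[t]$ and $z_0=0$. For $z\in C_0\setminus\{0\}$, the vertex $v_z$ corresponding to $\omega$ lies in $N$. It is moved to the origin by the change of basis \ref{sit:change} with $f_m=\prod_{z\in C_0\setminus\{0\}}Q_z(t^{\varepsilon_z})^{-\pair{m}{v_z}}$.

By Propositions~\ref{prop:normal} and~\ref{prop:stable}, the horizontal homogeneous LFIHDs on $A$ are the restrictions of those LFIHDs \eqref{eq:model} that satisfy (a) and (b), and these also satisfy (c). The kernel of such a restriction is $A\cap R$. By Lemma~\ref{lem:cone} it has the stated form, and so its weight cone is $\omega$.

It remains to check that (b) is equivalent to (iv) and (v), and that (c) for $i=1$ is equivalent to (vi). Put $a_\infty=d$, and consider the integers $b_0=1+dh(q_1e)$, $b_\infty=-b_0$, and $b_z=1$ for $z\neq0,\infty$. Condition (b) and condition (c) for $i=1$ say that
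\begin{equation}\label{eq:vertex}
a_z\pair{q_1e}{w}\geq b_z
\end{equation}
for $(z,w)\in W$, and for $z=\infty$ and $w\in\Delta_\infty(0)$, respectively. The inequalities in (iv)--(vi) read
\begin{equation}\label{eq:floor}
\lfloor a_zh_z(m')\rfloor-\lfloor a_zh_z(m)\rfloor\geq b_z .
\end{equation}

Fix $z$ and assume \eqref{eq:vertex}. Given $m$, choose a vertex $w$ with $h_z(m')=\pair{m'}{w}$. In (iv) and (v), the hypothesis ensures that $w\neq v_z$. Then $a_zh_z(m')\geq a_zh_z(m)+b_z$, and \eqref{eq:floor} follows. Conversely, given $w$, let $m$ be a large multiple of the degree of a test element for $(z,w)$. Then $\pair{m}{w}\in\ZZ$, and both $m$ and $m'$ attain their minimum on $\Delta_z$ at $w$ only. So \eqref{eq:floor} applies, and it reads $\lfloor a_z\pair{q_1e}{w}\rfloor\geq b_z$. This gives \eqref{eq:vertex}.

We have thus obtained the stated list of LFIHDs. Taking $r=1$ gives the existence criterion and the redundancy of (vi).
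\end{proof}

\begin{remark}
Formula \eqref{eq:model} is formula (7) of \cite[Theorem~5.8]{LL}. To see this, let $\zeta^d=t$ and let $\partial_\zeta$ be the LFIHD on $\KK[\zeta]$ given by $\zeta\mapsto\zeta+\sum\lambda_ix^{q_i}$. Then \eqref{eq:model} can be written as
\[
\phi(t^l\chi^m)=\zeta^{-dh(m)}\chi^m\Bigl(\zeta+\sum_{i}\lambda_i\bigl(\zeta^{-dh(e)}\chi^ex\bigr)^{q_i}\Bigr)^{dl+dh(m)},
\]
and the coefficient of $x^j$ is $\zeta^{-dh(m+je)}\,\partial_\zeta^{(j)}(\zeta^{dh(m)}t^l)\,\chi^{m+je}$.
\end{remark}

\begin{remark}
Once $\omega$ and $C_0$ are fixed, the family \eqref{eq:model} does not depend on the adapted coordinates. Two choices with the same $z_0$ have the same monomials up to scalars, so passing from one to the other only rescales the $\lambda_i$. If $d>1$, the point $z_0$ is determined. If $d=1$, we may take $v=0$. Then $\phi$ fixes each $\chi^m$ and sends $t$ to $t+\sum\lambda_i(\chi^ex)^{q_i}$, and this is unaffected by translating $t$.
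\end{remark}

\begin{example}
Take $M=\ZZ$, $\sigma=\{0\}$ and $\DD=\{\frac15\}\cdot[0]+[0,\frac15]\cdot[1]$ on $\AF^1$. This is the Bertin surface studied in characteristic $2$ in \cite[Example~5.13]{LL}. Condition (ii) forces $\omega=\RR_{\geq0}$ and $d=5$. By Proposition~\ref{prop:stable}, the horizontal actions in any characteristic are given by the data with
\[
q_ie\equiv-1\pmod 5\quad\text{for all }i,\qquad\text{and}\qquad p^kq_1e\geq5 .
\]
For $p=2$ and $e=1$, the $q_i$ can be chosen freely among $2^6,2^{10},2^{14},\dots$, while $2^2$ is excluded, in agreement with \cite{LL}. The value $q_1e=4$ occurs only for $p=5$.
\end{example}

\end{document}
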